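\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RRp}{\RR_{\ge 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bda}{\mathbf a}
\newcommand{\bde}{\mathbf e}
\newcommand{\bdn}{\mathbf n}
\newcommand{\bdr}{\mathbf r}
\newcommand{\bdv}{\mathbf v}
\newcommand{\bdw}{\mathbf w}
\newcommand{\Ssum}{\Sigma}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}
\title{Weighted blowups and Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
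\maketitle

\begin{abstract}
Sankaran and Santos proved Birkar's conjecture that an $\eps$-log
canonical weighted blowup of $\AA^d$ has a weight bounded in terms of
$d$ and $\eps$. We give a short proof by induction on $d$, whose only
tool is Dirichlet's approximation theorem for a single real number.

The proof gives the bound $(4d/\eps)^{2^{d-1}}$, and an example shows
that the exponent $2^{d-1}$ cannot be lowered.
\end{abstract}

\section{Introduction}\label{sect:introduction}

In a seminar in London in 2018, Birkar proposed that a weighted blowup
of a smooth point cannot have mild singularities if all its weights are
large. To state this precisely, let $\AA^d_\bdn$ be the blowup of the
origin of $\AA^d$ with weights $\bdn=(n_1,\dots,n_d)$, a primitive
vector of positive integers, and put $n_{\min}=\min_i n_i$.

\begin{conjecture}[Birkar]\label{conj:Birkar}
For fixed $d$ and $\eps\in(0,1]$, the number $n_{\min}$ is bounded as
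$\AA^d_\bdn$ ranges over the weighted blowups with $\eps$-log canonical
singularities.
\end{conjecture}

The conjecture was proved by Sankaran and Santos~\cite[Theorem~1.3]{SS},
and is the main result of their paper. The purpose of this note is to
give a simpler proof, which also provides an explicit bound.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. If $\AA^d_\bdn$ has $\eps$-log canonical
singularities, then
\[
n_{\min}\le c_d\,\eps^{-2^{d-1}},
\qquad\text{where}\quad
c_d=\prod_{k=1}^{d-1}(4k)^{2^{k-1}}\le(4d)^{2^{d-1}}.
\]
\end{theorem}

The proof rests on one inequality, Proposition~\ref{prop:delete}.
Roughly, it says that deleting the largest weight from an $\eps$-log
canonical weight vector leaves one that is $\eps^2/(4(d-1))$-log
canonical. Repeating this leaves only the smallest weight, and then
there is nothing to prove. Apart from the formula for toric
discrepancies, we use only the pigeonhole principle.

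The closest earlier argument is that of Y.~Chen~\cite{YChen}, who
settled the cases $d\le3$. For $d=3$ he distinguishes two cases. When
the two largest weights are of comparable size he uses simultaneous
Dirichlet approximation; otherwise he projects away the largest weight
and lifts a lattice point from the projection. Both Dirichlet's theorem
and this projection reappear below. What we add is to lift a
\emph{multiple} of the lattice point, with the multiplier chosen by
Dirichlet's theorem. This works whatever the ratios of the weights, so
the case distinction disappears and the step can be iterated. Inductive
one-sided approximation arguments of a similar flavour were used by
Hensley~\cite{He} and by Lagarias and Ziegler~\cite{LZ} to bound the
volumes of lattice polytopes.

We also show that the induction loses nothing in the exponent.

\begin{theorem}\label{thm:sharp}
For every $d\ge2$ and $\eps\in(0,\frac12]$ there is a weighted blowup
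$\AA^d_\bdn$ with $\eps$-log canonical singularities and
$n_{\min}\ge\lfloor 1/(2\eps)\rfloor^{2^{d-1}}$.
\end{theorem}

\medskip

The earlier proofs of Conjecture~\ref{conj:Birkar} in all dimensions
need considerably more. The one in~\cite{SS} combines Lawrence's
finiteness theorem~\cite{La} for subgroups of $\RR^d$ avoiding an open
set with an induction on the dimension of such subgroups and a
compactness argument; it gives no explicit bound. Birkar's
survey~\cite{Bi} restates the result as a fact about integers, and
remarks that no direct proof was known that works in every dimension
without relying on geometry.

The conjecture also follows from more general results on Fano
contractions. Ambro~\cite[Theorem~3.12]{Am22},
\cite[Theorem~1.1]{Am25} bounds from below the log canonical threshold
of the pullback of some invariant hyperplane section under a toric Fano
contraction. Applied to $\AA^d_\bdn\to\AA^d$, the effective version
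in~\cite{Am25} gives
$n_{\min}\le\eps^{-2^{d-1}}\prod_{i=1}^d i^{2^{i-1}}$. Thus the exponent
in Theorem~\ref{thm:main} is already due to Ambro, and our constant is
only a modest improvement on his. His proof is also an induction that
squares $\eps$ at each step. It uses a flatness theorem to choose a
hyperplane section of a convex body, and then an extension result for
lattice functionals, within the class of toric generalised pairs.
B.~Chen~\cite{BChen} obtains bounds of the same shape for multiplicities
of fibres of toric fibrations, and a non-toric, qualitative form of
Ambro's result is announced in~\cite{OAI}. We use none of these results,
and our argument is specific to weighted blowups. Nor do we reprove the
separate result of~\cite{SS} that $n_{\min}\le32$ for terminal blowups
of $\AA^4$.

\section{Singularities and lattice points}\label{sect:lattice}

We begin with the standard translation of the problem into one about
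lattice points; compare~\cite[Section~2]{SS} and~\cite{YChen,Bi}. Let
$\NN$ be the set of positive integers, let $\bde_1,\dots,\bde_d$ be the
standard basis of $\RR^d$, and write $\Ssum x_i$ for the sum of all the
coordinates of a vector. Deleting a weight may destroy primitivity, so
we do not assume it in the following definition.

\begin{definition}\label{def:mu}
For $\bdn\in\NN^d$ put $\Pi_\bdn=\Conv(0,\bde_1,\dots,\bde_d,\bdn)$, and
let $\mu(\bdn)$ be the least $\lambda>0$ such that $\lambda\Pi_\bdn$
contains a non-zero point of $\ZZ^d$. Equivalently,
\[
\mu(\bdn)=\min\bigl\{\,t+\Ssum r_i \bigm|
t\ge0,\ \bdr\in\RRp^d,\ t\bdn+\bdr\in\ZZ^d\smallsetminus\{0\}\,\bigr\}.
\]
\end{definition}

The minimum exists and lies in $(0,1]$, because $\Pi_\bdn$ is compact
and contains $0$ and $\bde_1$.

Fix $\bdv\in\RRp^d$ and consider the ways of writing $\bdv=t\bdn+\bdr$
with $t\ge0$ and $\bdr\in\RRp^d$. The quantity
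$t+\Ssum r_i=\Ssum v_i-t(-1+\Ssum n_i)$ is non-increasing in $t$, so it
is least at the largest possible value $t=\min_j v_j/n_j$. Hence
\begin{equation}\label{eq:h}
\mu(\bdn)=\min_{0\ne\bdv\in\ZZ_{\ge0}^d}h_\bdn(\bdv),
\qquad\text{where}\quad
h_\bdn(\bdv)=\Ssum v_i-(-1+\Ssum n_i)\min_j\frac{v_j}{n_j}.
\end{equation}

\begin{lemma}\label{lem:toric}
Let $\bdn\in\NN^d$ be primitive and let $\eps\in(0,1]$. Then
$\AA^d_\bdn$ has $\eps$-log canonical singularities if and only if
$\mu(\bdn)\ge\eps$.
\end{lemma}

\begin{proof}
We recall the toric formula for discrepancies
(see~\cite[Section~11.4]{CLS}). On the support of the fan of a
$\QQ$-factorial toric variety, let $h$ be the function that is linear on
each cone and equal to $1$ at the primitive generators of the rays. The
toric divisor given by a primitive vector $\bdv$ has log discrepancy
$h(\bdv)$. Since there is a toric log resolution, the variety is
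$\eps$-log canonical exactly when $h\ge\eps$ at all non-zero lattice
points of the support.

The fan of $\AA^d_\bdn$ has support $\RRp^d$ and maximal cones
$\sigma_j=\RRp\bdn+\sum_{i\ne j}\RRp\bde_i$. On $\sigma_j$ we have
$\min_i v_i/n_i=v_j/n_j$, so $h_\bdn$ is linear there, and it takes the
value $1$ at $\bdn$ and at each $\bde_i$ with $i\ne j$. Thus $h=h_\bdn$,
and the lemma follows from~\eqref{eq:h}.
\end{proof}

\section{The $\eps$-log canonical bound}\label{sect:proof}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Dirichlet's theorem and the largest weight}

We need Dirichlet's theorem in the following form.

\begin{lemma}[Dirichlet]\label{lem:Dirichlet}
For real numbers $x\ge0$ and $Q\ge1$ there are integers $p\ge0$ and
$1\le q\le Q$ with $|qx-p|\le1/Q$.
\end{lemma}

\begin{proof}
Two of the points $jx\in\RR/\ZZ$, for $0\le j\le\lfloor Q\rfloor$, are
at distance at most $1/(\lfloor Q\rfloor+1)$. Let $q>0$ be the
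difference of their indices and $p$ an integer nearest to $qx$.
\end{proof}

\begin{proposition}\label{prop:delete}
Let $d\ge2$, let $\bdn\in\NN^d$ have largest entry $n_d$, and put
$\bdn'=(n_1,\dots,n_{d-1})$. Then
\[
\mu(\bdn)^2\le4(d-1)\,\mu(\bdn').
\]
\end{proposition}

\begin{proof}
Write $\mu'=\mu(\bdn')$, and choose a non-zero point
$\bdv=t\bdn'+\bdr$ of $\ZZ^{d-1}$ with $t\ge0$, $\bdr\in\RRp^{d-1}$ and
$t+\Ssum r_i=\mu'$. Put $Q=\sqrt{(d-1)/\mu'}$, which is at least~$1$. By
Lemma~\ref{lem:Dirichlet} there are integers $p\ge0$ and $1\le q\le Q$
with $|qtn_d-p|\le1/Q$.

Consider the non-zero point $\bdw=(q\bdv,p)$ of $\ZZ^d$, and let
$s=\min\{qt,\,p/n_d\}\ge0$. The coordinates of $\bdw-s\bdn$ are
\[
qr_i+(qt-s)n_i\quad(i<d)\qquad\text{and}\qquad p-sn_d,
\]
and they are all non-negative. Moreover, one of the two numbers
$(qt-s)n_d$ and $p-sn_d$ is zero, and the other is $|qtn_d-p|$. Using
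Definition~\ref{def:mu}, and then $s\le qt$ and $n_i\le n_d$, we get
\begin{align*}
\mu(\bdn)
&\le s+q\,\Ssum r_i+(qt-s)(n_1+\dots+n_{d-1})+(p-sn_d)\\
&\le q\mu'+(d-1)(qt-s)n_d+(p-sn_d)\\
&\le Q\mu'+(d-1)/Q\;=\;2\sqrt{(d-1)\mu'}.\qedhere
\end{align*}
\end{proof}

\subsection{Birkar's conjecture in all dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:toric} it suffices to show that
\[
n_{\min}\le c_d\,\mu(\bdn)^{-2^{d-1}}
\]
for every $\bdn\in\NN^d$, primitive or not. If $d=1$ then
$\Pi_\bdn=[0,n_1]$, so $\mu(\bdn)=1/n_1$ and equality holds, with
$c_1=1$. If $d\ge2$, order the weights so that $n_1\le\dots\le n_d$.
Then $\bdn'=(n_1,\dots,n_{d-1})$ has the same smallest entry as $\bdn$,
so induction and Proposition~\ref{prop:delete} give
\[
n_{\min}\le c_{d-1}\,\mu(\bdn')^{-2^{d-2}}
\le c_{d-1}\left(\frac{4(d-1)}{\mu(\bdn)^2}\right)^{2^{d-2}}
=c_d\,\mu(\bdn)^{-2^{d-1}}.\qedhere
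\]
\end{proof}

\section{Lower bounds}\label{sect:lower}

It remains to prove Theorem~\ref{thm:sharp}, which plays no part in the
argument above. The example is built from a variant of Sylvester's
sequence. The same sequence is used in~\cite{BChen} to show that the
exponent in the bound for multiplicities of fibres is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $m=\lfloor1/(2\eps)\rfloor$, define $u_1=m$ and
$u_{k+1}=u_k(u_k+1)$, and put $u=u_d$. Then $u$ is even,
$u>m^{2^{d-1}}$, and $u_k+1$ divides $u$ for each $k<d$. Put $M=u(u-1)$
and
\[
\bda=\left(\frac{M}{u_1+1},\dots,\frac{M}{u_{d-1}+1},\ u\right)\in\NN^d.
\]
Each $a_j$ divides $M$ and is at least $u-1\ge m^{2^{d-1}}$. Since
$\frac1{u_k+1}=\frac1{u_k}-\frac1{u_{k+1}}$, we have
\[
-1+\Ssum a_i=M\left(\frac1m-\frac1u\right)+u-1=\frac Mm.
\]
It follows from~\eqref{eq:h} that $h_\bda$ takes values in $\frac1m\ZZ$
at lattice points. As $\mu(\bda)$ is positive, $\mu(\bda)\ge1/m$.

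The vector $\bda$ need not be primitive, so we take $\bdn=\bda+\bde_d$
instead. This is primitive, because $n_1$ divides $u(u-1)$, which is
coprime to $n_d=u+1$ since $u$ is even. From $\bdn\in2\Pi_\bda$ we get
$\Pi_\bdn\subseteq2\Pi_\bda$, and so
$\mu(\bdn)\ge\mu(\bda)/2\ge1/(2m)\ge\eps$. By Lemma~\ref{lem:toric},
$\AA^d_\bdn$ is $\eps$-log canonical, and $n_{\min}\ge m^{2^{d-1}}$.
\end{proof}

\begin{remark}\label{rem:canonical}
For $m=1$ the vector $\bda$ is itself primitive, since its entries
divide $M$ and add up to $M+1$. So $\AA^d_\bda$ has canonical
singularities, and its smallest weight grows doubly exponentially
with~$d$. For $d=3$ we obtain $(15,10,6)$, and for $d=4$ we obtain
$(861,574,246,42)$. In particular, the bound $32$ of~\cite{SS} for
terminal blowups of $\AA^4$ does not extend to canonical ones.
\end{remark}

\end{document}
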